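\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Stab}{\operatorname{Stab}}

\title[Inverse monoids and immersions]{Inverse monoids and immersions of $CW$-complexes and topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate an inverse monoid with an arbitrary $CW$-complex and prove that its closed inverse submonoids classify the connected, dimension-preserving immersions into the complex. Nothing is assumed about the dimension or the attaching maps. The elements of the monoid are the finite, simply connected, birooted immersed complexes. This extends the theorem of Meakin and Szak\'acs on finite-dimensional $\Delta$-complexes and answers the two questions with which their paper ends. We also classify the immersions of connected, locally path-connected regular spaces into any regular space.
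\end{abstract}

\maketitle

\section{Introduction}

An immersion is a continuous map that is locally an embedding. The best understood immersions are the covering maps. Along a covering every path can be lifted, so the loops at a point of the base permute the fibre, and a connected covering is determined by a stabilizer in the fundamental group. Along a general immersion a path may fail to lift. Loops then act on the fibre by partial bijections, and the appropriate algebraic structure is an inverse monoid.

Margolis and Meakin \cite{MM} used this idea to classify the graph immersions of Stallings \cite{Sta} by closed inverse submonoids, and Groothuis and Meakin \cite{GM} determined their deck transformations. Meakin and Szak\'acs carried the classification to $2$-complexes \cite{MS1} and then to finite-dimensional $\Delta$-complexes \cite{MS2}. Their monoid comes from an inverse category defined by a presentation, in which every cell has a root vertex and a word describing its boundary. In \cite[Section 7]{MS2} they ask for a classification over more general spaces, such as arbitrary $CW$-complexes, and for a description of the inverse category that does not use a presentation.

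Other generalizations of covering theory treat special kinds of maps or spaces. Steinberg \cite{Stb} used inverse semigroup methods to classify subspaces of covering spaces; over $\mathbb R^3$, for instance, the connected ones are embeddings. Woolf \cite{Wo} and Curry and Patel \cite{CP} classify stratified branched covers and constructible cosheaves by functors on a category of paths, under regularity assumptions on the way the strata fit together.

An arbitrary $CW$-complex has no such regularity. The closure of a cell need not be a subcomplex or contain a vertex, and a sphere may be attached along a space-filling map. Cells thus come with neither roots nor boundary words. In this paper we use ordinary continuous paths instead, and identify two of them when they lift in the same way along all immersions under consideration. It is then easy to see that an immersion is determined by its stabilizer. The work lies in deciding which closed inverse submonoids are stabilizers, and in identifying the monoid. For $CW$-complexes both tasks rest on a bound for the number of cells met by a lifted path which is independent of the immersion.

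Loop monoids are introduced in Section 3, and in Section 4 we build spaces from their closed inverse submonoids. The main result is Theorem \ref{main}: over any $CW$-complex, the pointed connected dimension-preserving immersions correspond bijectively to the closed inverse submonoids of the loop monoid. Over an arbitrary regular space, Theorem \ref{compact} matches immersions of Peano continua with finitely generated closed inverse submonoids, and Theorem \ref{general} matches all connected immersions with the closed inverse submonoids satisfying a local condition. Proposition \ref{sharp} shows that some condition is unavoidable there. Theorem \ref{munn} is the presentation-free description, and Theorem \ref{delta} shows that for $\Delta$-complexes our monoid is that of \cite{MS2}. The Appendix compares the possible definitions of an immersion of $CW$-complexes.

\section{Preliminaries}

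Throughout, $X$ is a regular Hausdorff space and $\C$ is a connected $CW$-complex, possibly infinite-dimensional and not necessarily locally finite.

\subsection{Inverse monoids}

Our reference is \cite{La}. Morphisms in categories of paths are composed from left to right, and $\omega(a)$ is the codomain of $a$. A category is \emph{inverse} if each morphism $a$ has a unique $a^{-1}$ with $aa^{-1}a=a$ and $a^{-1}aa^{-1}=a^{-1}$. Equivalently, such an $a^{-1}$ always exists and idempotents at the same object commute. An \emph{inverse monoid} is an inverse category with one object. The \emph{natural partial order} is given by $a\le b$ if $a=aa^{-1}b$.

For a subset $A$ of an inverse monoid, $A^\omega$ is the set of elements lying above some element of $A$, and $A$ is \emph{closed} if $A=A^\omega$. If $A$ is an inverse submonoid, then $A^\omega$ is a closed inverse submonoid. A closed inverse submonoid is \emph{finitely generated} if it is the least one containing some finite set. Two closed inverse submonoids $H,K$ are \emph{conjugate} if $m^{-1}Hm\subseteq K$ and $mKm^{-1}\subseteq H$ for some $m$.

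\subsection{Immersions}

An \emph{immersion} is a continuous map $f\colon Y\to X$, with $Y$ regular, Hausdorff and locally path-connected, such that $f$ embeds some open neighborhood of each point. It is \emph{connected} if $Y$ is. A \emph{morphism} from $f$ to $f'\colon Y'\to X$ is a continuous map $g\colon Y\to Y'$ with $f'g=f$. Morphisms of pointed immersions preserve base points.

A \emph{lift} of $h\colon Z\to X$ is a continuous $\tilde h\colon Z\to Y$ with $f\tilde h=h$. If $Y$ is Hausdorff, $f$ is locally injective and $Z$ is connected, then two lifts that agree at a point are equal, since they agree on an open and closed set. We call this \emph{unique lifting}.

For an immersion $f$, an open set $U\subseteq X$ and $y\in f^{-1}(U)$, let $S(y,U)$ be the path component of $y$ in $f^{-1}(U)$. It is open. The next lemma says that $f$ is a spread in the sense of Fox \cite{Fo}.

\begin{Lem}\label{base}
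The sets $S(y,U)$ form a neighborhood base at $y$.
\end{Lem}

\begin{proof}
Let $V$ be an open neighborhood of $y$ embedded by $f$. By regularity $y$ has arbitrarily small open neighborhoods $W$ with $\overline W\subseteq V$. Write $W=V\cap f^{-1}(U)$ with $U$ open. Then $\overline W\cap f^{-1}(U)=W$, so $W$ is open and closed in $f^{-1}(U)$ and contains $S(y,U)$.
\end{proof}

Let $\U$ be an open cover of $X$. A continuous map $f\colon Y\to X$ from any topological space is \emph{$\U$-sheeted} if, for each $U\in\U$, the set $f^{-1}(U)$ is a disjoint union of open sets on each of which $f$ is injective. In that case $Y$ is Hausdorff, $f$ is locally injective, and $f$ is injective on every connected subset of $f^{-1}(U)$.

A \emph{Peano continuum} is a compact, connected, locally connected metrizable space. Such spaces are locally path-connected, and by the Hahn--Mazurkiewicz theorem they are exactly the Hausdorff continuous images of $[0,1]$. Closed balls and finite connected $CW$-complexes are examples.

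\subsection{Immersions between $CW$-complexes}

Cells are open cells, $\C^n$ is the $n$-skeleton, and $B^n$ is the closed unit ball. We fix a characteristic map $\sigma_c\colon B^n\to\C$ for each $n$-cell $c$. We shall use the following criterion \cite[Proposition A.2]{Ha}.

\begin{Prop}\label{criterion}
A family of continuous maps from closed balls to a Hausdorff space $Y$ is the family of characteristic maps of a $CW$-structure if and only if
\begin{enumerate}
\item the maps embed the interiors of the balls, and the resulting cells partition $Y$;
\item the boundary of each ball is mapped into finitely many cells of lower dimension;
\item a set is closed whenever it meets the closure of each cell in a closed set.
\end{enumerate}
\end{Prop}

\begin{Def}
A \emph{$CW$-immersion} is a locally injective continuous map $f\colon\D\to\C$ of $CW$-complexes such that $f^{-1}(\C^n)=\D^n$ for all $n$.
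\end{Def}

Coverings with the lifted cell structure and inclusions of subcomplexes are $CW$-immersions. So are composites of $CW$-immersions and morphisms between them.

For a $k$-cell $c$ we define a neighborhood $N(c)$ skeleton by skeleton, as in \cite[Appendix]{Ha}. Put $N(c)\cap\C^k=c$. If $b$ is a cell of dimension $n>k$, put
\[
N(c)\cap b=\{\sigma_b(ts): 0<t<1,\ s\in\partial B^n,\ \sigma_b(s)\in N(c)\}.
\]
By induction over the skeleta, $N(c)$ is open and path-connected, and distinct cells of equal dimension have disjoint neighborhoods. Let $\N$ be the cover of $\C$ by the sets $N(c)$. The following is proved in the Appendix.

\begin{Prop}\label{local}
Let $f\colon\D\to\C$ be a $CW$-immersion.
\begin{enumerate}
\item Each cell $d$ is mapped homeomorphically onto a cell, and the characteristic maps of $\D$ can be chosen so that $f\sigma_d=\sigma_{f(d)}$.
\item With this choice, $f^{-1}(N(c))$ is the disjoint union of the sets $N(d)$ with $f(d)=c$, and $f$ embeds each of them.
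\end{enumerate}
In particular, $f$ is an $\N$-sheeted immersion.
\end{Prop}

We always make this choice. By unique lifting, the lifts of $\sigma_c$ are then exactly the maps $\sigma_d$ with $f(d)=c$, and so morphisms also commute with the characteristic maps.

\section{Paths and loop monoids}

Paths are continuous maps defined on $[0,1]$. We write $pq$ for concatenation, $p^{-1}$ for the reverse of $p$, and $p_t$ for the initial segment $s\mapsto p(ts)$. Let $f\colon Y\to X$ be an immersion. If a path $p$ in $X$ has a lift starting at $y$, we denote the endpoint of that lift by $y.p$; otherwise $y.p$ is undefined. Thus $p$ acts as a partial bijection between two fibres, $pq$ acts as the composite, and $p^{-1}$ acts as the inverse.

\subsection{The loop monoid}

Let $\I$ be a class of immersions into $X$. For paths $p,q$ with the same initial point and the same terminal point, put $p\sim q$ if they act as the same partial bijection in every member of $\I$. The classes $[p]$ are the morphisms of a category $\IC_\I(X)$ whose objects are the points of $X$.

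We have $pp^{-1}p\sim p$. The class of a loop is idempotent exactly when it acts as a partial identity in every member of $\I$, so idempotents commute. Hence $\IC_\I(X)$ is an inverse category. For morphisms $a,b$ between the same objects, $a\le b$ means that the action of $b$ always extends that of $a$.

\begin{Def}
The \emph{loop monoid} $L_\I(X,x)$ is the inverse monoid of morphisms from $x$ to $x$ in $\IC_\I(X)$. When $\I$ is the class of $CW$-immersions into $\C$, we write $\IC(\C)$ and $L(\C,x)$. For the class of $\U$-sheeted immersions we write $L_\U(X,x)$, and for the class of all immersions $L_{\rm top}(X,x)$.
\end{Def}

\subsection{Stabilizers}

If $f\colon Y\to X$ belongs to $\I$ and $f(y)=x$, then
\[
\Stab(y)=\{m\in L_\I(X,x): y.m=y\}
\]
is a closed inverse submonoid. The proof of the first part below follows that of the lifting criterion for coverings, and the proof of the second follows \cite[Theorem 6.6]{MS2}.

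\begin{Prop}\label{stab}
Let $(Y,y)$ and $(Y',y')$ be connected members of $\I$, pointed over $x$.
\begin{enumerate}
\item A pointed morphism $Y\to Y'$ exists if and only if $\Stab(y)\subseteq\Stab(y')$. It is unique, and it is an isomorphism if and only if the stabilizers are equal.
\item The stabilizers of the points of $Y$ over $x$ form a conjugacy class. The immersions $Y,Y'$ are isomorphic, disregarding base points, if and only if $\Stab(y)$ and $\Stab(y')$ are conjugate.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Morphisms carry lifts to lifts, so the inclusion is necessary. If it holds, put $g(y.p)=y'.p$. The right side is defined because $[pp^{-1}]\in\Stab(y)$. It is independent of $p$ because $y.p=y.q$ gives $[pq^{-1}]\in\Stab(y)$. We have $g(S(z,U))\subseteq S(g(z),U)$, so $g$ is continuous by Lemma \ref{base}. Unique lifting shows that $g$ is unique, and that pointed morphisms in opposite directions are mutually inverse.

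(2) Put $H=\Stab(y)$. Every point over $x$ has the form $y.m$, and $K=\Stab(y.m)$ satisfies $m^{-1}Hm\subseteq K$ and $mKm^{-1}\subseteq H$. Conversely, let a closed inverse submonoid $K$ and an element $m$ satisfy these inclusions. Then $mm^{-1}\in H$, so $y.m$ is defined, and $K\subseteq\Stab(y.m)$. If $n$ fixes $y.m$, then $mnm^{-1}\in H$, so $n\ge m^{-1}mnm^{-1}m\in K$ and $n\in K$. This proves the first assertion, and the second follows from it and (1).
\end{proof}

\section{Coset spaces}

\subsection{The action on cosets}

Fix a closed inverse submonoid $H$ of $L_\I(X,x)$. We begin with Schein's coset construction \cite{Sc}, carried out in $\IC_\I(X)$. Consider the morphisms $a$ with domain $x$ and $aa^{-1}\in H$. Call two of them, $a$ and $b$, equivalent if $\omega(a)=\omega(b)$ and $ab^{-1}\in H$. This is transitive since $ab^{-1}bc^{-1}\le ac^{-1}$. Let $Y_H$ be the set of equivalence classes $\langle a\rangle$, and put $y_H=\langle1\rangle$ and $f_H\langle a\rangle=\omega(a)$. Define
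\[
\langle a\rangle.m=\langle am\rangle\quad\text{whenever } amm^{-1}a^{-1}\in H .
\]
This is independent of the representative. Indeed, if also $ab^{-1}\in H$, then $h=(am)(bm)^{-1}=(amm^{-1}a^{-1})(ab^{-1})$ lies in $H$, and so does $(bm)(bm)^{-1}\ge h^{-1}h$.

Since $H$ is closed, $y.(mn)=(y.m).n$, each side being defined when the other is. An idempotent fixes every point at which it is defined, and $y.m$ is defined exactly when $y.(mm^{-1})$ is. Moreover, $\langle a\rangle.m=\langle a\rangle$ if and only if $ama^{-1}\in H$. In particular the stabilizer of $y_H$ for this action is $H$. We abbreviate $y.[p]$ to $y.p$. For an open set $U\ni f_H(y)$ we put
\[
S(y,U)=\{y.r: r\text{ is a path in }U\text{ and }y.r\text{ is defined}\}.
\]
For fixed $U$ these sets partition $f_H^{-1}(U)$.

If $y.p$ is defined, we call the function $t\mapsto y.p_t$ a \emph{standard path}. Subpaths, reverses and concatenations of standard paths are standard, and every point is joined to $y_H$ by a standard path. This gives the following test.

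\begin{Lem}\label{test}
Suppose $Y_H$ has a topology for which $f_H\in\I$ and for which the continuous paths are exactly the standard paths. Then $f_H$ is a connected immersion with $\Stab(y_H)=H$.
\end{Lem}

\begin{proof}
The space is path-connected, and the action by path lifting coincides with the action on cosets.
\end{proof}

\subsection{Sheeted maps}

For the rest of this section, $Y_H$ carries the finest topology that makes all standard paths continuous. Then $f_H$ is continuous.

\begin{Lem}\label{sheets}
Suppose that every member of $\I$ is $\U$-sheeted. Then
\begin{enumerate}
\item $f_H$ is $\U$-sheeted;
\item a continuous path in $Y_H$ is standard if its image is covered by the images of finitely many standard paths.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $U\in\U$. If a standard path lies in $S(y,U)$ at some time, then it does so at all nearby times, so $S(y,U)$ is open. Two points of $S(y,U)$ with the same image have the form $z$ and $z.r$ for a loop $r$ in $U$. Every lift of $r$ in a member of $\I$ is closed. Hence $[r]$ is idempotent and $z.r=z$.

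(2) Let $\gamma$ be continuous and covered by standard paths $\delta_1,\dots,\delta_k$. Fix $t_0$, put $y=\gamma(t_0)$, and choose $U\in\U$ containing $f_H(y)$. For each $i$, cover the compact set $\delta_i^{-1}(y)$ by the interiors, relative to $[0,1]$, of finitely many closed intervals $J$ with $y\in\delta_i(J)\subseteq S(y,U)$. Let $P$ be the union of all these sets $\delta_i(J)$. The points on the $\delta_i$ outside $P$ lie in a compact set that misses $y$. As $Y_H$ is Hausdorff by (1), $\gamma$ maps a neighborhood of $t_0$ into $P$. By compactness of $[0,1]$, it now suffices to show that every continuous path in $P$ is standard.

Going out and back along each $\delta_i|_J$, we obtain a standard loop $\delta$ at $y$ with image $P$. Let $\beta$ be a continuous path in $P$ starting at $y$, and put $q=f_H\delta$ and $r=f_H\beta$. Suppose that $q$ lifts at a point $z$ in a member of $\I$. The image of the lift is compact, connected and lies over $U$, so it is mapped homeomorphically onto the image of $q$. Therefore $r$ also lifts at $z$. This shows that $[qq^{-1}]\le[rr^{-1}]$.

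Since $y.q$ is defined, so is $y.r$. Both $y.r$ and $\beta(1)$ lie in $S(y,U)$ over $r(1)$, so they are equal. Applying this to the initial segments of $\beta$, we see that $\beta$ is standard. Finally, $P$ is path-connected, so every continuous path in $P$ is a subpath of one starting at $y$.
\end{proof}

\begin{Lem}\label{peano}
Let $f\colon Y\to X$ be $\U$-sheeted, with $Y$ a Peano continuum, and let $y\in Y$. There are finitely many loops $\lambda_1,\dots,\lambda_k$ at $y$ with the following property. If $f'\colon Y'\to X$ is $\U$-sheeted and every $f\lambda_i$ lifts to a loop at $y'$, then there is a continuous $g\colon Y\to Y'$ with $f'g=f$ and $g(y)=y'$.
\end{Lem}

\begin{proof}
Take a surjective loop $\gamma\colon[0,1]\to Y$ at $y$. Using a Lebesgue number of the cover $f^{-1}(\U)$, divide $[0,1]$ into finitely many closed intervals $J_i$ such that $f\gamma(J_i\cup J_j)$ lies in a member of $\U$ whenever $\gamma(J_i)$ meets $\gamma(J_j)$. For each such pair choose $s\in J_i$ and $t\in J_j$ with $\gamma(s)=\gamma(t)$. Our loops are $\gamma$ and the loops $\gamma_s\gamma_t^{-1}$.

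Let $\gamma'$ be the lift of $f\gamma$ at $y'$. For each chosen pair we have $\gamma'(s)=\gamma'(t)$. Thus $\gamma'(J_i\cup J_j)$ is connected, and $f'$ is injective on it. It follows that $\gamma'$ is constant on the fibres of the quotient map $\gamma$, so $\gamma'=g\gamma$ with $g$ as required.
\end{proof}

\subsection{Cells in a coset space}

The next lemma takes the place of combinatorial assumptions on the attaching maps.

\begin{Lem}\label{count}
For every continuous map $g$ from a closed ball $B$ to $\C$ there is an integer $m(g)$ with the following property. If $f\colon Y\to\C$ is $\N$-sheeted and $\tilde g$ is a lift of $g$, then at most $m(g)$ lifts of characteristic maps of $\C$ send an interior point into $\tilde g(B)$.
\end{Lem}

\begin{proof}
Only finitely many cells meet $g(B)$, so it is enough to consider one $n$-cell $c$. The set $\{(z,s)\in B\times B^n: g(z)=\sigma_c(s)\}$ is compact. Cover it by sets $V_i\times W_i$, $1\le i\le k$, where $V_i,W_i$ are open and connected and $g(V_i)\cup\sigma_c(W_i)$ lies in a member of $\N$. These choices do not involve $f$.

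If a lift $\sigma$ of $\sigma_c$ meets $\tilde g(B)$, then $\sigma(W_i)$ meets $\tilde g(V_i)$ for some $i$. Suppose that two lifts $\sigma,\sigma'$ do so for the same $i$. Then $\tilde g(V_i)\cup\sigma(W_i)\cup\sigma'(W_i)$ is connected and lies over a member of $\N$, so $f$ is injective on it. Hence $\sigma=\sigma'$ on $W_i$, and so everywhere. There are therefore at most $k$ such lifts.
\end{proof}

\begin{Lem}\label{cells}
If $H$ is a closed inverse submonoid of $L(\C,x)$, then $Y_H$ has a $CW$-structure for which $f_H$ is a connected $CW$-immersion with $\Stab(y_H)=H$.
\end{Lem}

\begin{proof}
By Proposition \ref{local} and Lemma \ref{sheets}, $f_H$ is $\N$-sheeted. Let $y\in Y_H$, and write $f_H(y)=\sigma_c(s)$ with $s$ interior to $B^n$. In any $CW$-immersion, each point over $\sigma_c(s)$ has the form $\sigma_d(s)$ with $d$ over $c$. Consequently $[\sigma_c\beta]=1$ for every loop $\beta$ in $B^n$ at $s$. We may therefore define $\sigma\colon B^n\to Y_H$ by
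\[
\sigma(t)=y.(\sigma_c\beta),\qquad\beta\text{ any path in $B^n$ from $s$ to $t$}.
\]
This map takes every path in $B^n$ to a standard path. A surjective path $[0,1]\to B^n$ is a quotient map, so $\sigma$ is continuous, and $\sigma(B^n)$ is the image of a standard path. Thus $\sigma$ is a lift of $\sigma_c$ with $\sigma(s)=y$.

We apply Proposition \ref{criterion} to the set of all maps $\sigma$ obtained in this way. Condition (1) follows from $f_H\sigma=\sigma_c$ and unique lifting. The boundary of $B^n$ is mapped into $f_H^{-1}(\C^{n-1})$, and Lemma \ref{count} with $g=\sigma_c$ gives (2). The same lemma shows that each continuous path in $Y_H$ meets finitely many cells. Hence a set that meets the closure of each cell in a closed set has closed preimage under each standard path, and so is closed. This is (3).

So $Y_H$ is a $CW$-complex and $f_H$ is a $CW$-immersion. Each continuous path lies in finitely many sets $\sigma(B^n)$, and is standard by Lemma \ref{sheets}(2). Now apply Lemma \ref{test}.
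\end{proof}

\section{Classification of immersions}

\subsection{$CW$-complexes}

We can now prove the main theorem.

\begin{Thm}\label{main}
Let $\C$ be any connected $CW$-complex and let $x\in\C$.
\begin{enumerate}
\item The map $(\D,y)\mapsto\Stab(y)$ is a bijection from the isomorphism classes of pointed connected $CW$-immersions into $(\C,x)$ onto the closed inverse submonoids of $L(\C,x)$. Pointed morphisms correspond to inclusions.
\item It induces a bijection from the isomorphism classes of connected $CW$-immersions whose image contains $x$ onto the conjugacy classes of closed inverse submonoids.
\item A morphism $g\colon(\D,y)\to(\D',y')$ of pointed connected $CW$-immersions is a covering map if and only if $\Stab(y)$ contains every idempotent of $\Stab(y')$.
\item In (1), $\D$ is finite if and only if $\Stab(y)$ is finitely generated.
\end{enumerate}
\end{Thm}

\begin{proof}
Parts (1) and (2) follow from Proposition \ref{stab} and Lemma \ref{cells}.

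(3) If $g$ is a covering, every path that lifts at $y'$ lifts at $y$. So every idempotent fixing $y'$ is defined at $y$, and hence fixes $y$. Conversely, assume the condition on idempotents. If $z=y.p$ and $g(z).r$ is defined, then $[pr][pr]^{-1}$ fixes $y'$ and therefore $y$, so $z.r$ is defined. Thus all paths lift along $g$. By path-connectedness, $g$ is surjective and maps each $N(d)$ onto $N(g(d))$. Proposition \ref{local}(2), applied to $g$, shows that the sets $N(d')$ are evenly covered.

(4) Suppose that $\D$ is finite. Let $K\subseteq\Stab(y)$ be generated by the images of the loops in Lemma \ref{peano}. That lemma gives a pointed morphism $\D\to Y_K$, so $\Stab(y)=K$. Conversely, suppose that finitely many loops generate $\Stab(y)$. Their lifts at $y$ lie in a finite connected subcomplex containing $y$. This subcomplex has the same stabilizer as $\D$, and so is isomorphic to $\D$.
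\end{proof}

\subsection{Peano continua}

Part (4) has an analogue that needs no cell structure. It applies, for example, to all immersions of closed connected manifolds into Euclidean spaces.

\begin{Thm}\label{compact}
Every immersion of a Peano continuum into $X$ is $\U$-sheeted for some open cover $\U$. For each $\U$, taking stabilizers gives a bijection from the isomorphism classes of pointed $\U$-sheeted immersions of Peano continua into $(X,x)$ onto the finitely generated closed inverse submonoids of $L_\U(X,x)$.
\end{Thm}

\begin{proof}
Let $f\colon Y\to X$ be an immersion with $Y$ compact, and let $u\in X$. The points of the finite set $f^{-1}(u)$ have disjoint open neighborhoods $V_i$ on which $f$ is injective. Then $X\setminus f(Y\setminus\bigcup V_i)$ is an open neighborhood of $u$ whose preimage lies in $\bigcup V_i$. These neighborhoods form the required cover.

Let $H\subseteq L_\U(X,x)$ be generated by the classes of loops $h_1,\dots,h_k$. Let $Z\subseteq Y_H$ be the image of the standard path over $h_1\cdots h_k$ starting at $y_H$. By Lemma \ref{sheets}(1), $Z$ is a Peano continuum and $f_H|_Z$ is $\U$-sheeted. This map embeds small compact neighborhoods, so it is an immersion. Its stabilizer at $y_H$ contains each $[h_i]$, and hence $H$. It is contained in $H$ because every path in $Z$ is standard, by Lemma \ref{sheets}(2).

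Conversely, let $(Y,y)$ be a pointed $\U$-sheeted immersion of a Peano continuum, and let $H\subseteq\Stab(y)$ be generated by the images of the loops in Lemma \ref{peano}. That lemma gives a pointed morphism from $Y$ to the space $Z$ just constructed, so $\Stab(y)=H$. Injectivity of the correspondence is Proposition \ref{stab}.
\end{proof}

\subsection{Arbitrary immersions}

Let $H$ be a closed inverse submonoid of $L_{\rm top}(X,x)$. For a morphism $a$ with $aa^{-1}\in H$ and an open set $U\ni\omega(a)$, let $A(a,U)$ be the set of endpoints of the paths $r$ in $U$ that start at $\omega(a)$ and satisfy $a[rr^{-1}]a^{-1}\in H$.

\begin{Def}
We call $H$ \emph{tame} if for each such $a$ there is a $U$ for which the subspace $A(a,U)$ of $X$ is locally path-connected and $a[q]a^{-1}\in H$ for every loop $q$ in $A(a,U)$ at $\omega(a)$.
\end{Def}

This is a counterpart of Spanier's condition for a subgroup to come from a covering, and the topology used below is the one from his construction \cite[Section 2.5]{Sp}.

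\begin{Thm}\label{general}
Let $X$ be any regular Hausdorff space. Taking stabilizers gives a bijection from the isomorphism classes of pointed connected immersions into $(X,x)$ onto the tame closed inverse submonoids of $L_{\rm top}(X,x)$. Pointed morphisms correspond to inclusions, and changing the base point over $x$ corresponds to conjugation.
\end{Thm}

\begin{proof}
By Proposition \ref{stab}, we need only show that the stabilizers are exactly the tame submonoids. Let $H=\Stab(y)$ for an immersion $f\colon Y\to X$. If $aa^{-1}\in H$, then $z=y.a$ is defined and $A(a,U)=f(S(z,U))$. By Lemma \ref{base} we can choose $U$ so that $f$ embeds $S(z,U)$. Then $A(a,U)$ is locally path-connected, and its loops at $f(z)$ lift to loops at $z$. So $H$ is tame.

Now let $H$ be tame. This time we give $Y_H$ the topology with base the sets $S(y,U)$. They form a base because $S(z,U)=S(y,U)$ for $z\in S(y,U)$, and $S(y,U)$ increases with $U$. The map $f_H$ and all standard paths are continuous. Hence the basic sets are path-connected.

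Given $y=\langle a\rangle$, choose $U$ as in the definition of tameness, and put $S=S(y,U)$ and $A=f_H(S)=A(a,U)$. Every loop in $A$ at $f_H(y)$ fixes $y$. So for every path $r$ in $A$ from $f_H(y)$, the point $y.r$ is defined and depends only on $r(1)$. Each point of $S$ has this form. It follows that $f_H\colon S\to A$ is bijective, and that its inverse takes paths in $A$ to standard paths. In particular, if $z\in S$ and $U'\subseteq U$ is an open neighborhood of $f_H(z)$, then $f_H(S(z,U'))$ is a path component of $A\cap U'$. This is open in $A$, so $f_H\colon S\to A$ is a homeomorphism. Also every continuous path in $S$ is standard, and by subdivision so is every continuous path in $Y_H$.

It remains to check the separation axioms. Points with distinct images are separated by $f_H$. If $z\ne y$ has the same image as $y$, then $z\notin S$, so $S(z,U)$ is disjoint from $S$. Thus $Y_H$ is Hausdorff. Given a basic set $S(y,V)$, choose an open $W\ni f_H(y)$ with $\overline W\subseteq V$. If $z$ is in the closure of $S(y,W)$, then $f_H(z)\in V$ and $S(z,V)$ meets $S(y,V)$, so $z\in S(y,V)$. Thus $Y_H$ is regular, and Lemma \ref{test} finishes the proof.
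\end{proof}

\section{Properties of the loop monoid}

\subsection{A presentation-free description}

Munn \cite{Mu} identified the elements of a free inverse monoid with finite birooted trees. We show that $\IC(\C)$ has the same description, with simply connected complexes in place of trees. The complex $\M_p$ below plays the part of Stephen's Sch\"utzenberger automaton \cite{Ste}. For graphs and combinatorial $2$-complexes, such universal immersions are obtained by folding \cite{Sta,LW}. In general there is no complex at hand to fold, and we argue by maximizing the number of cells, in the manner of tower arguments \cite{Ho}.

The \emph{carrier} of a subset of a $CW$-complex is the least subcomplex containing it. The carrier of a path is finite and connected.

\begin{Prop}\label{universal}
For each path $p$ in $\C$ there are a $CW$-immersion $\M_p\to\C$, with $\M_p$ finite and simply connected, and a lift $\tilde p$ of $p$ to $\M_p$ with the following property. For every lift $p'$ of $p$ in a $CW$-immersion $\D\to\C$, there is a unique morphism $\M_p\to\D$ taking $\tilde p$ to $p'$.
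\end{Prop}

\begin{proof}
We first claim that, for each cell $c$ of $\C$, the number of cells in the carrier of a cell $d$ over $c$ has a bound independent of the $CW$-immersion. By Lemma \ref{count}, the closure of $d$ meets at most $m(\sigma_c)$ cells. They lie over the finitely many cells that meet $\overline c$, and all but $d$ have lower dimension. The carrier of $d$ is the union of $d$ and the carriers of these other cells, so the claim follows by induction on dimension. Applying Lemma \ref{count} to $p$, we conclude that the carriers of all lifts of $p$, in all $CW$-immersions, have boundedly many cells.

Choose a lift $\tilde p$ whose carrier $\M_p$ has as many cells as possible. Let $p'$ be a lift in $\D$; we may assume that $\D$ is finite. By Proposition \ref{criterion}, the fibre product $\M_p\times_\C\D$ is a finite $CW$-complex, with characteristic maps $(\sigma_e,\sigma_d)$ for the pairs of cells over a common cell. Its map to $\C$ is a $CW$-immersion.

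Let $\mathcal Q$ be the carrier of the path $(\tilde p,p')$. The projection $\mathcal Q\to\M_p$ maps cells homeomorphically onto cells. Its image is a subcomplex containing $\tilde p$, so it is surjective. By maximality it is bijective on cells, and hence a homeomorphism. Its inverse, followed by the projection to $\D$, is the required morphism. Uniqueness follows from unique lifting.

Finally, apply this property to a lift of $\tilde p$ to the universal cover of $\M_p$. By unique lifting the resulting morphism is a section of that cover, so $\M_p$ is simply connected.
\end{proof}

A \emph{birooted complex} over $\C$ is a connected $CW$-immersion into $\C$ together with an ordered pair of points of its domain, the \emph{roots}. The roots of $\M_p$ are $\tilde p(0)$ and $\tilde p(1)$. By Proposition \ref{universal}, a loop fixes $\tilde p(0)$ exactly when it fixes every point, in every $CW$-immersion, at which $p$ lifts. That is,
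\begin{equation}\label{root}
\Stab(\tilde p(0))=\{[pp^{-1}]\}^\omega .
\end{equation}

\begin{Thm}\label{munn}
The map $[p]\mapsto\M_p$ is a bijection from the morphisms of $\IC(\C)$ onto the isomorphism classes of finite, simply connected birooted complexes over $\C$. Moreover:
\begin{enumerate}
\item $[p]\le[q]$ if and only if there is a root-preserving morphism $\M_q\to\M_p$;
\item inversion interchanges the roots;
\item $\M_{pq}$ is initial among $CW$-immersions equipped with morphisms from $\M_p$ and $\M_q$ that send $\tilde p(1)$ and $\tilde q(0)$ to the same point. Its roots are the images of $\tilde p(0)$ and $\tilde q(1)$.
\end{enumerate}
\end{Thm}

\begin{proof}
If $[p]\le[q]$, then $q$ lifts in $\M_p$ from the first root to the second, and this gives the morphism in (1). Conversely, given that morphism, each lift of $p$ in $\D$ yields morphisms $\M_q\to\M_p\to\D$, and so a lift of $q$ with the same endpoints. This proves (1), which implies that the map is well defined and injective. Parts (2) and (3) restate the universal properties of $\M_{p^{-1}}$ and $\M_{pq}$.

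For surjectivity, let $(\D,y,z)$ be a finite, simply connected birooted complex. Put $H=\Stab(y)$ and let $E$ be its set of idempotents. By Theorem \ref{main}(3), the complex corresponding to $E^\omega$ is a connected cover of $\D$. It is therefore isomorphic to $\D$, and $H=E^\omega$. By Theorem \ref{main}(4), $H$ has finitely many generators. Choose an element of $E$ below each of them, and let $e$ be the product. Then $H=\{e\}^\omega$.

Let $u$ be the image of a path from $y$ to $z$, and let $p$ represent $e[u]$. As $[uu^{-1}]\in H$, we have $[pp^{-1}]=e$. By \eqref{root} and Proposition \ref{stab}, there is an isomorphism $\M_p\to\D$ taking $\tilde p(0)$ to $y$. It takes $\tilde p(1)$ to $y.p=z$.
\end{proof}

\begin{Prop}\label{functor}
A pointed connected $CW$-immersion $f\colon(\D,y)\to(\C,x)$ induces an isomorphism of $L(\D,y)$ onto $\Stab(y)$. The greatest group image of $L(\C,x)$ is $\pi_1(\C,x)$.
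\end{Prop}

\begin{proof}
For the first statement it suffices to show, for loops $p,q$ at $y$, that $[p]\le[q]$ if and only if $[fp]\le[fq]$. A $CW$-immersion into $\D$ gives one into $\C$, and at a point over $y$ the lifts of $p$ are the lifts of $fp$, and likewise for $q$. So the second inequality implies the first. Conversely, let $[p]\le[q]$. The lift $p$ of $fp$ gives a $CW$-immersion $\M_{fp}\to\D$ along which $p$ lifts from root to root. Then so does $q$, and $[fp]\le[fq]$ by Proposition \ref{universal} and Theorem \ref{munn}(1).

Equivalent loops act alike on the universal cover, so taking homotopy classes is a homomorphism from $L(\C,x)$ onto $\pi_1(\C,x)$. Let $E$ be the set of idempotents of $L(\C,x)$. By Theorem \ref{main}(3), $E^\omega$ corresponds to a cover of $\C$. If $p$ and $q$ are homotopic loops, then $pq^{-1}$ lifts to a loop in that cover, so $[p][q]^{-1}$ lies above an idempotent. Hence every homomorphism to a group identifies $[p]$ with $[q]$.
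\end{proof}

\subsection{The case of $\Delta$-complexes}

Let $\C$ be a finite-dimensional $\Delta$-complex, and identify simplices with balls. By Proposition \ref{local}, the $CW$-immersions into $\C$ are the locally injective $\Delta$-maps. These are the immersions of \cite{MS2}, by Theorem 8.4 of that paper.

A \emph{generalized path} in \cite{MS2} is a composable sequence of edges, reversed edges and cells of dimension at least $2$, where such a cell $c$ counts as a loop at its root $\sigma_c(v_0)$. Write $\IC_\Delta(\C)$ for the inverse category of that paper. It consists of the generalized paths modulo the inverse category laws and the relations $c=cc$ and $c=c\,bp(c)$. Here $bp(c)$ is the image under $\sigma_c$ of a certain generalized loop at $v_0$ on the boundary of the simplex. We use the main result of \cite{MS2} (Section 5.1 and Theorem 6.5) in the following form.

\begin{itemize}
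\item[(MS)] Let $v$ be a vertex. Assign to a pointed connected immersion of $\Delta$-complexes $(\D,y)\to(\C,v)$ the set of classes of generalized loops that lift to generalized loops at $y$. This is a bijection from isomorphism classes onto the closed inverse submonoids of the monoid of $\IC_\Delta(\C)$ at $v$.
\end{itemize}

\begin{Thm}\label{delta}
The category $\IC_\Delta(\C)$ is isomorphic to the full subcategory of $\IC(\C)$ on the vertices. Its morphisms are thus the isomorphism classes of finite, simply connected $\Delta$-complexes immersed in $\C$, with an ordered pair of distinguished vertices.
\end{Thm}

\begin{proof}
Let $\Phi$ send an edge or reversed edge to the class of the path traversing it. For a cell $c$ of higher dimension, let $\Phi(c)$ be the class of the image of the straight path from $v_0$ to the barycentre and back. This loop lifts at $y$ exactly when a cell over $c$ has root $y$, and it then fixes $y$. So, for a generalized path $w$, the morphism $\Phi(w)$ acts by lifting $w$. These actions satisfy the defining relations, and $\Phi$ is a functor on $\IC_\Delta(\C)$.

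Suppose that $\Phi(w)=\Phi(w')$, and take the immersion that (MS) associates with $\{ww^{-1}\}^\omega$. At its base point $w$ lifts, so $w'$ lifts with the same endpoint. Hence $ww^{-1}\le w'w^{-1}$ in $\IC_\Delta(\C)$, and $w\le w'w^{-1}w\le w'$. By symmetry $w=w'$, so $\Phi$ is faithful.

Let $p$ be a path between vertices, and put $y=\tilde p(0)\in\M_p$. Let $G$ consist of the elements $\Phi(w)$, where $w$ is the image of a generalized loop at $y$. Then $K=G^\omega$ is a closed inverse submonoid of $\Stab(y)$. As $G\subseteq K\subseteq\Stab(y)$, the same generalized loops lift to loops at $y_K$ and at $y$. By (MS) the pointed complexes $Y_K$ and $\M_p$ are isomorphic. So $G^\omega=\{[pp^{-1}]\}^\omega$ by \eqref{root}, which forces $[pp^{-1}]=\Phi(w)$ for some $w$. If $u$ is the image of an edge path from $\tilde p(0)$ to $\tilde p(1)$, then $[p]\le\Phi(u)$ by Proposition \ref{universal}. Hence $[p]=[pp^{-1}]\Phi(u)=\Phi(wu)$, and $\Phi$ is full.
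\end{proof}

\section{Closing remarks}

In Theorem \ref{main} every closed inverse submonoid occurs, while in Theorem \ref{general} only the tame ones do. No other choice of monoid would remove this difference.

\begin{Prop}\label{sharp}
Order the isomorphism classes of pointed connected immersions into $(\mathbb R^3,0)$ by the existence of morphisms. This poset is not isomorphic to the poset of closed inverse submonoids of any inverse monoid.
\end{Prop}

\begin{proof}
An intersection of closed inverse submonoids is again one, so it suffices to find two immersions with no greatest lower bound. For $k=1,2,\dots,\infty$, let $F_k\subseteq\mathbb R^2\times\{0\}$ be the unit segment from $0$ at angle $1/k$, and let $F=\bigcup F_k$. The plane $\mathbb R^2\times\{0\}$ and the graph of the function $u\mapsto\operatorname{dist}(u,F)$ on it are embedded planes that intersect in $F$. Their common lower bounds are the pointed connected immersions with image in $F$.

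Suppose that $f\colon(Y,y)\to(\mathbb R^3,0)$ is a greatest one. Let $s_k\colon F_k\to Y$ be the pointed morphisms, and let $V$ be an open neighborhood of $y$ embedded by $f$. The set $f(V)$ is locally connected, while $F$ is not locally connected at any point of $F_\infty\setminus\{0\}$. So $f(V)$ is not a neighborhood of $0$ in $F$, and there are points $z_j\in F_{k_j}\setminus f(V)$ tending to $0$. The union $T$ of the segments $[0,z_j]$ is a Peano continuum in $F$, so it has a pointed morphism to $Y$. By continuity the images $s_{k_j}(z_j)$ of the $z_j$ eventually lie in $V$. This contradicts $z_j\notin f(V)$.
\end{proof}

The description of deck transformations of graph immersions in \cite{GM} carries over to all three of our settings. Let $H=\Stab(y)$ in a connected immersion. The proof of Proposition \ref{stab} shows that $mHm^{-1}\cup m^{-1}Hm\subseteq H$ exactly when $y.m$ is defined and has stabilizer $H$. Each such $m$ therefore gives a unique automorphism $\tau_m$ with $\tau_m(y)=y.m$, and every automorphism arises in this way. We have $\tau_m\tau_n=\tau_{mn}$, and $\tau_m=\tau_n$ if and only if $mn^{-1}\in H$. So the deck group is the group of cosets of $H$ in its normalizer.

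We leave open whether $L_{\rm top}(X,x)$ has a geometric description like that of Theorem \ref{munn}, for instance when $X$ is a manifold.

\section{Appendix}

Here we prove Proposition \ref{local}. It shows that, for a dimension-preserving map, local injectivity already implies both compatibility with suitable characteristic maps and the local embedding property. In \cite[Theorem 8.4]{MS2} the latter implication is proved for $\Delta$-maps between locally compact complexes.

\begin{proof}[Proof of Proposition \ref{local}]
(1) The case of $0$-cells is trivial, so let $d$ be an $n$-cell with $n\ge1$. The connected set $f(d)\subseteq\C^n\setminus\C^{n-1}$ lies in one $n$-cell $c$. By invariance of domain, $f\colon d\to c$ is a local homeomorphism. It is proper, because $\overline d$ is compact and $f(\overline d\setminus d)\subseteq\C^{n-1}$. Hence it is a covering, and so a homeomorphism.

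Define $\sigma=(f|_d)^{-1}\sigma_c$ on the interior of $B^n$. For $s\in\partial B^n$ and $\varepsilon>0$, let $K_\varepsilon(s)$ be the closure of
\[
\{\sigma(t): |t|<1,\ |t-s|<\varepsilon\}.
\]
These are nested compact connected subsets of $\overline d$, so their intersection is nonempty and connected. It lies in the discrete set $f^{-1}(\sigma_c(s))$, and hence is a single point, which we call $\sigma(s)$. Every neighborhood of $\sigma(s)$ contains some $K_\varepsilon(s)$, and $\sigma(t)\in K_\varepsilon(s)$ for all $t\in B^n$ with $|t-s|<\varepsilon$. So $\sigma$ is a continuous lift of $\sigma_c$. It maps $\partial B^n$ into a compact subset of $\D^{n-1}$, and by Proposition \ref{criterion} we may take $\sigma_d=\sigma$.

(2) The decomposition of $f^{-1}(N(c))$ follows from (1) by induction over the skeleta. Let $f(d)=c$. We show by induction on $n\ge\dim d$ that $f$ is injective on $N(d)\cap\D^n$, the first case being (1). For $n>\dim d$, two points of $N(d)$ in $n$-cells with the same image have the form $\sigma_e(ts)$ and $\sigma_{e'}(ts)$, with $f(e)=f(e')$ and $s\in\partial B^n$. The points $\sigma_e(s)$ and $\sigma_{e'}(s)$ lie in $N(d)\cap\D^{n-1}$ and have the same image, so they coincide. Unique lifting gives $\sigma_e=\sigma_{e'}$.

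It remains to show that $f(F)$ is closed in $N(c)$ whenever $F$ is closed in $N(d)$. As $N(c)$ is open, this amounts to showing, for each cell $b$ of $\C$, that $\sigma_b^{-1}(f(F))$ is closed in the open set $O=\sigma_b^{-1}(N(c))$. We use induction on $n=\dim b$. We have
\[
\sigma_b^{-1}(f(F))=\bigl(\partial B^n\cap\sigma_b^{-1}(f(F))\bigr)\cup\bigcup_{f(e)=b}\sigma_e^{-1}(F).
\]
By induction $f(F)\cap\C^{n-1}$ is closed in $N(c)\cap\C^{n-1}$, so the first term is closed in $O$. Let $W$ be a component of $O$. If $f(e)=b$ and $\sigma_e(W)$ meets $N(d)$, then $\sigma_e(W)\subseteq N(d)$ by connectedness. By injectivity on $N(d)$ and unique lifting, this happens for at most one $e$. So the second term meets each $W$ in a relatively closed set. The components of $O$ are open, so the second term is closed in $O$ as well.
\end{proof}

\end{document}
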